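# Regular envelopes of semigroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Oliveira constructed universal weakly generated regular semigroups over a set of idempotents, and later over an arbitrary set. We construct such an object, the *regular envelope*, over every semigroup in a large class closed under free products. His two theorems are the cases where all the factors are trivial or all are infinite monogenic. We also prove a converse: a free product of two or more finite semigroups has a regular envelope if and only if the $\mathcal R$- and $\mathcal L$-orders of every factor are forests. Finally, every countable semigroup embeds in a regular semigroup weakly generated by two idempotents, which proves a conjecture of Oliveira.

## 1. Introduction

A regular semigroup is *weakly generated* by a subset if no proper regular subsemigroup contains that subset. The best previous results known to me are due to Oliveira.

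* There is a regular semigroup $\mathrm{FI}(X)$, weakly generated by a set $X$ of idempotents, which maps onto every other such semigroup. Its word problem is decidable [7].
* There is an analogous semigroup $\mathrm F(X)$ for generators that need not be idempotent. See [8] for $|X|=1$ and [9] for arbitrary $X$. These semigroups are unique up to isomorphism.
* Every finite semigroup, and every regular semigroup weakly generated by finitely many idempotents, divides $\mathrm{FI}_2$ [7]. In [7, §8] it is conjectured that the latter semigroups embed in homomorphic images of $\mathrm{FI}_2$.

In these existence theorems the generators satisfy either no relations or only the relations $x^2=x$. We replace the set of generators by a semigroup.

**Definition.** A *regular envelope* of a semigroup $A$ is a regular semigroup $R\supseteq A$ such that:

* **(E1)** every homomorphism from $A$ to a regular semigroup extends to $R$;
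* **(E2)** every endomorphism of $R$ fixing $A$ is an automorphism.

"Fixing" always means fixing pointwise. An envelope has the universal properties of Oliveira's semigroups:

1. *$R$ is weakly generated by $A$.* If $A\subseteq T\subseteq R$ with $T$ regular, then (E1) gives a homomorphism $R\to T$ fixing $A$, and (E2) gives $T=R$.
2. *$R$ maps onto every regular semigroup $S$ weakly generated by a homomorphic image of $A$.* Indeed, the image of an extension $R\to S$ is regular.
3. *$R$ is unique.* If such an $S$ also maps to $R$ compatibly with $A$, then $R\to S$ is injective by (E2).

Let $A^1$ always denote $A$ with a *new* identity adjoined. Call a monoid *arboreal* if the $\mathcal R$-classes above any element form a finite chain, and so do the $\mathcal L$-classes. For a nonregular element $a$ of such a monoid, let $a^+$ be an element of the $\mathcal R$-class covering that of $a$. Call an arboreal monoid *tame* if every nonregular $a$ satisfies

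$$ua=a\ \Longrightarrow\ ua^+\mathrel{\mathcal L}a^+ \tag{S}$$

and the left-right dual condition. The choice of $a^+$ does not matter. A semigroup $A$ is arboreal, or tame, if $A^1$ is.

Recall that a semigroup is *stable* if $\mathcal J$-related elements that are $\mathcal R$-comparable are $\mathcal R$-related, and dually. Finite semigroups are stable.

**Theorem A.**

1. Every tame semigroup has a regular envelope.
2. Every arboreal semigroup that is regular, cancellative or stable is tame. Arbitrary free products of tame semigroups are tame.
3. If $A$ is a free product of finitely many semigroups, each finite arboreal or infinite monogenic, then its envelope has decidable word problem.

Thus any free product of groups, completely simple semigroups, finite chains, monogenic semigroups and bicyclic monoids has a regular envelope. There are many finite examples, since every finite semigroup is a quotient of a finite arboreal one [1]. By uniqueness, trivial factors give $\mathrm{FI}(X)$ and infinite monogenic factors give $\mathrm F(X)$.

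The next theorem shows that arboreality is the right hypothesis.

**Theorem B.**

1. Let $A$ be the free product of at least two semigroups $A_i$, each satisfying the ascending chain condition on principal left ideals and on principal right ideals. If $A$ has a regular envelope, then every $A_i$ is arboreal. The converse holds if each $A_i$ is regular, cancellative or stable, and in particular if each is finite.
2. A semigroup defined by length-preserving relations has a regular envelope if and only if it is free.

For example, $\langle e,f,g\mid e^2=e,\ f^2=f,\ g^2=g,\ ef=fe\rangle$ has no regular envelope. The proof of Theorem B uses (E2); I do not claim the theorem with (E2) weakened to weak generation.

**Theorem C.** Every countable semigroup $A$ embeds in a regular semigroup $S$ weakly generated by two idempotents. If $A$ is finite, $S$ can be chosen finite.

Such an $S$ is a quotient of $\mathrm{FI}_2$, and a regular semigroup weakly generated by a finite set is countable. So Theorem C proves the conjecture of [7, §8] in a stronger form.

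**Sources of ideas.** The definition of an envelope follows Enochs's definition for modules [5]. Arboreality is Birget's *unambiguity* together with a finiteness condition. Birget embedded unambiguous semigroups in regular ones by a different construction, designed to preserve subgroups and finiteness [2]; see [3] for its normal forms. Our choice of inverses in §4 generalizes Oliveira's use of sandwich sets.

## 2. Preliminaries

Maps are composed from right to left. An element $c$ of a monoid $N$ is a *factor* of $m$ if $m\in NcN$. It is a *proper* factor if also $c\notin NmN$.

We often use three elementary facts. An element $g$ is an idempotent $\mathcal R$-related to $b$ exactly when $g\in bN$ and $gb=b$. Regularity is constant on $\mathcal D$-classes. Green's preorders on a retract are the restrictions of those of the ambient monoid.

Define envelopes of monoids as above, using monoid homomorphisms.

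**Lemma 2.1.** A semigroup $A$ has a regular envelope if and only if the monoid $A^1$ has one.

*Proof.* Ideals of regular semigroups are regular. Let $R$ be an envelope of $A$. Then $R^1$ satisfies (E1) over $A^1$. If an endomorphism $\theta$ of $R^1$ fixes $A$, then $R\cap\theta^{-1}(R)$ is an ideal of $R$ containing $A$, so it equals $R$. Thus $\theta$ restricts to $R$, and (E2) follows.

Conversely, let $P$ be an envelope of $A^1$. There is a homomorphism $\chi:P\to(\{0,1\},\cdot)$ with $\chi(A)=\{0\}$. For *any* such $\chi$, the regular submonoid $\chi^{-1}(0)\cup\{1\}$ equals $P$. Hence $R=P\setminus\{1\}$ is a regular semigroup, and any extension $P\to S^1$ of a homomorphism $A\to S$ maps $R$ into $S$. This gives (E1). Endomorphisms of $R$ extend to $P$, which gives (E2). ∎

*Proof of Theorem A(2).* Put $M=A^1$. For regular $A$, condition (S) is vacuous. Otherwise let $ua=a$ with $a$ nonregular. It suffices to find an idempotent $e\in Mu$ with $ea=a$. Indeed, then $e>_{\mathcal R}a$, so $a^+=ea^+\in Mua^+$.

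If $A$ is cancellative, $u$ itself is idempotent. Suppose $A$ is stable. All powers of $u$ lie $\mathcal R$-above $a$, so $u^n\mathrel{\mathcal R}u^{2n}$ for some $n\ge1$. By stability $u^n\mathrel{\mathcal H}u^{2n}$, so $u^n$ lies in a subgroup. Take its identity as $e$.

Now let $A$ be a free product of tame semigroups $A_i$, and let $x=a_1\cdots a_n$ be in alternating form. The elements $\mathcal R$-above $x$ are $1$ and the products $a_1\cdots a_{k-1}c$, where $c\ge_{\mathcal R}a_k$ in the same $A_i$. Their classes form a finite chain. If $n=1$, all factors of $x$ lie in one $A_i^1$, and (S) is inherited. If $n\ge2$, then $x^+\in a_1M$, and $ux=x$ forces $ua_1=a_1$. Hence $ux^+=x^+$. The dual statements follow by symmetry. ∎

In §§3–5 we work with monoids.

## 3. Adjoining inner inverses

For a monoid $N$ and a subset $B\subseteq N$, put

$$N[B]=\langle N,\ t_b\ (b\in B)\mid bt_bb=b\rangle .$$

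Every homomorphism from $N$ to a regular monoid extends to $N[B]$. A *word* is an expression

$$x=s_0t_1s_1\cdots t_ns_n,\qquad t_i=t_{b_i}, \tag{1}$$

with *letters* $t_i$ and *syllables* $s_i\in N$. Syllables may equal $1$.

The letter $t_i$ is *left-closed* if $s_{i-1}\in Nb_i$, and *right-closed* if $s_i\in b_iN$. If both hold, say $s_{i-1}=pb_i$ and $s_i=b_iq$, we may *cancel* $t_i$. This replaces $s_{i-1}t_is_i$ by the syllable

$$pb_iq=s_{i-1}q=ps_i,$$

which is independent of $p$ and $q$.

Cancellations shorten words, are compatible with multiplication, and generate the defining congruence of $N[B]$. Cancellations of nonadjacent letters commute. If both letters of $(pb)\,t_b\,s\,t_c\,(cq)$ can be cancelled, then either order gives $psq$. By Newman's lemma [6], every element has a unique reduced word. In particular $N\subseteq N[B]$.

During a reduction, the first syllable is replaced only by right multiples, and the last only by left multiples. Every original syllable, and the subscript of every cancelled letter, is a factor in $N$ of a syllable of the result.

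In a product $xz$ of reduced words, cancellation spreads outwards from the junction. With $x$ as in (1), this gives:

> **(O)** The letters of $x$ that cancel form a final segment $t_{k+1},\dots,t_n$. The result begins with $s_0t_1\cdots t_ks$, where $s\in s_kN$. For $i>k$, the letter $t_i$ is left-closed in $x$, and $s_iN\cap b_iN\neq\emptyset$.

**Lemma 3.1.** Let $x\in N[B]$ have reduced word (1). The following statements and their duals hold.

* **(F1)** For $c\in N$, we have $x\in cN[B]$ if and only if $s_0\in cN$. The preorders $\le_{\mathcal R},\le_{\mathcal L},\le_{\mathcal J}$ of $N[B]$ restrict to those of $N$.
* **(F2)** If $xz\in N$ for some $z$, then no letter of $x$ is right-closed, and $z_1x=z_2x$ implies $z_1s_0=z_2s_0$.
* **(F3)** If $xz\in N$ and $z'x\in N$ for some $z,z'$, then $x\in N$.
* **(F4)** Suppose $N$ is arboreal. In (O) we have $b_i<_{\mathcal R}s_i$ for $i>k$, and $x\mathrel{\mathcal R}s_0t_1\cdots t_ks_k$. Every element $\mathcal R$-above $x$ is $\mathcal R$-related to some $s_0t_1\cdots t_jr$ with $r\ge_{\mathcal R}s_j$ in $N$. Consequently $N[B]$ is arboreal.

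*Proof.* (F1) follows from the remarks on syllables.

In (F2), all letters of $x$ are left-closed by (O), so none is right-closed. Hence the reduced word of $z_1x$ is that of $z_1s_0$ followed by $t_1s_1\cdots t_ns_n$. The implication follows.

In (F3), every letter of $x$ would be closed on both sides.

In (F4), let $i>k$. Then $s_i$ and $b_i$ have a common right multiple, so they are $\mathcal R$-comparable. Since $x$ is reduced, $s_i\notin b_iN$. Thus $b_i<_{\mathcal R}s_i$. As $s_{i-1}t_ib_i=s_{i-1}$, we get $s_{i-1}t_is_i\mathrel{\mathcal R}s_{i-1}$. This proves the first assertion. For the second, apply the first assertion and (O) to a product $x'z=x$. The listed elements form a finite chain of $\mathcal R$-classes. ∎

## 4. Existence of envelopes

**Lemma 4.1.**

1. In any monoid $N$, if $d$ covers $b$ in the $\mathcal R$-order and $wd\mathrel{\mathcal L}d$, then $wd$ covers $wb$.
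2. In a tame monoid, if $b$ is nonregular and $wb\mathrel{\mathcal L}b$, then $wb^+\mathrel{\mathcal L}b^+$.

*Proof.* In (1), left multiplication by $w$ is a bijection $dN\to wdN$ commuting with right multiplication. In (2), choose $v$ with $vwb=b$ and apply (S) to $vw$. ∎

### The construction

Let $M$ be tame. The *$\mathcal R$-height* of an element is the number of $\mathcal R$-classes above it, and *$\mathcal L$-height* is defined dually. From each nonregular $\mathcal D$-class choose one element minimizing both heights. This is possible because every $\mathcal R$-class meets every $\mathcal L$-class in a $\mathcal D$-class. Let $B$ be the set of chosen elements.

By recursion on the $\mathcal R$-height of $b\in B$, define idempotents of $M[B]$

$$e_b\mathrel{\mathcal R}b^+,\qquad g_b=bt_be_b\mathrel{\mathcal R}b$$

as follows.

* If $b^+$ is regular in $M$, choose $e_b$ in $M$.
* Otherwise let $c\in B$ represent the $\mathcal D$-class of $b^+$. It has smaller $\mathcal R$-height than $b$. Choose $p_b,q_b\in M$ with $p_bc\mathrel{\mathcal R}b^+$ and $q_bp_bc=c$, and put $e_b=p_bg_cq_b$.

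In the second case $e_b\in p_bcM[B]$ and $e_bp_bc=p_bc$, as required. In both cases $e_bb=b$, so $g_bb=b$.

Dually, define idempotents $f_b$ whose $\mathcal L$-class covers that of $b$. Put

$$b'=f_bt_bbt_be_b .$$

Then $b'$ is an inverse of $b$, with $bb'=g_b$ and $b'b=f_bt_bb$. Let $M^\sharp$ be the submonoid of $M[B]$ generated by $M$ and all the $b'$.

**Lemma 4.2.** The monoid $M^\sharp$ is a tame retract of $M[B]$, in which every element of $M$ is regular.

*Proof.* Define $\pi:M[B]\to M^\sharp$ by fixing $M$ and sending $t_b$ to $b'$. Then $\pi(g_b)=g_b\pi(e_b)$. By induction on height, $\pi$ fixes every $e_b$ and $g_b$. Dually it fixes every $f_b$. Hence $\pi(b')=f_bb'bb'e_b=b'$, and $\pi$ is a retraction. By (F4), $M^\sharp$ is arboreal. Every nonregular element of $M$ is $\mathcal D$-related to some $b\in B$, so it is regular in $M^\sharp$.

To check (S), let $x\in M^\sharp$ be nonregular, with reduced word (1), and let $ux=x$ with $u\in M^\sharp$. Let $t_1,\dots,t_k$ be the letters of $x$ that cancel in $ux$, and put $x_0=s_0t_1\cdots t_ks_k$. The reduced word of $ux$ is that of $ux_0$ followed by $t_{k+1}s_{k+1}\cdots t_ns_n$. Therefore $ux_0=x_0$.

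All letters of $x_0$ cancel in $ux_0$, so $x_0\mathrel{\mathcal L}s_k$ by the dual of (F4). Thus $x_1=\pi(x_0)$ is regular in $M^\sharp$, and it satisfies $ux_1=x_1$ and $x\le_{\mathcal R}x_1$. The inequality is strict because $x$ is nonregular. Hence $x^+\in x_1M^\sharp$ and $ux^+=x^+$. The dual condition is symmetric. ∎

Now put

$$M_0=M,\qquad M_{n+1}=M_n^\sharp,\qquad R=\bigcup_n M_n .$$

Then $R$ is regular. It satisfies (E1), because homomorphisms extend one step at a time.

By (F1) and Lemma 4.2, Green's preorders of $R$ restrict to those of each $M_n$. By (F4), an element of $R$ lying $\mathcal R$-above an element of $M_n$ is $\mathcal R$-related to an element of $M_n$, and dually. In particular, covering relations in $M_n$ persist at all later stages.

### Proof of (E2)

Fix $b\in B$, put $d=b^+$, and write $b=dz$ with $z\in M$. Call $(p,w)\in M\times M$ a *symmetry* if the left multiplications by $p$ and $w$ are mutually inverse permutations of $dM$, both preserving $bM$. They then have the same properties on $dR$ and $bR$.

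**Lemma 4.3.** If $u\in R$ and $ub=b$, then either $ud\mathrel{\mathcal L}d$, or $ud=pg_bwd$ for a symmetry $(p,w)$.

*Proof.* **Step 1: the case $u\in M_1$.** Let (1) be the reduced word of $x=ud$ in $M[B]$. By (F1), $s_n=wd$ for some $w\in M$. Note that $xz=b$. If $n=0$, then $wb=b$, and (S) gives $x\mathrel{\mathcal L}d$.

Suppose $n\ge1$, and put $c=b_n$. All letters of $x$ cancel in $xz$, but none is right-closed in $x$. Therefore $b\in Mwb$, $wb\in cM$ and $wd\notin cM$. Since $M$ is arboreal,

$$wb\mathrel{\mathcal L}b,\qquad wb\le_{\mathcal R}c<_{\mathcal R}wd. \tag{2}$$

By Lemma 4.1, $wd\mathrel{\mathcal L}d$ and $wd$ covers $wb$. Hence $c\mathrel{\mathcal R}wb\mathrel{\mathcal L}b$, and the choice of $B$ forces $c=b$. Thus $wb\mathrel{\mathcal R}b$, and so $wd\mathrel{\mathcal R}d$. Choose $p\in M$ with $pwd=d$. Then $(p,w)$ is a symmetry.

Write $s_{n-1}=p_1b$. Cancelling $t_n$ in $xz$ leaves the last syllable $p_1wb$, which is $\mathcal R$-related to $s_{n-1}$. So no further letter can cancel. Hence $n=1$ and $p_1wb=b=pwb$. As $b\in wbM$, we get $p_1b=pb$. Therefore $x=pbt_bwd=pg_bwd$.

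**Step 2: elements of the second kind.** Let $x=pg_bwd$ for a symmetry $(p,w)$. We claim that

$$x\mathrel{\mathcal R}xz=b,\quad\text{and every }x'\ge_{\mathcal L}x\text{ in }R\text{ satisfies }x'\ge_{\mathcal L}d\text{ or }x'\mathrel{\mathcal L}x. \tag{3}$$

The first part holds because $x\in bR$ and $xz=pwb=b$. For the second we may assume $x'\in M_1$. The reduced word of $x$ is $(pb)t_b(wd)$. By the dual of (F4), either $x'\ge_{\mathcal L}wd\mathrel{\mathcal L}d$, or $x'\in M[B]\,t_bwd$. In the latter case, applying $\pi$ gives $x'\in M_1b'wd$. Since $b'wd=b'wx$, we obtain $x'\mathrel{\mathcal L}x$.

**Step 3: induction.** Assume the lemma for elements of $M_j$, where $j\ge1$, and let $u\in M_{j+1}$. The reduced word of $ud$ over $M_j$ has last syllable $wd$ for some $w\in M_j$. If it has no letters, then $ud=wd$ and $wb=b$, and the induction hypothesis applies.

Otherwise we obtain (2) as before, now in $M_j$, with $c$ nonregular in $M_j$. Choose $v\in M_j$ with $vwb=b$. We have $vwd\le_{\mathcal L}wd\le_{\mathcal L}d$. The induction hypothesis for $vw$, together with (3), leaves two cases.

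* $wd\mathrel{\mathcal L}d$. Then $wd$ covers $wb$, so $c\mathrel{\mathcal R}wb\mathrel{\mathcal L}b$. This is impossible, since $b$ is regular in $M_j$.
* $wd\mathrel{\mathcal L}vwd$ and $vwd\mathrel{\mathcal R}vwdz$. Write $wd=v_1vwd$. Multiplying the second relation on the left by $v_1$ gives $wd\mathrel{\mathcal R}wb$, contradicting (2). ∎

**Lemma 4.4.** Every homomorphism $\theta:M_1\to R$ fixing $M$ is an automorphism of $M_1$.

*Proof.* Let $b\in B$ and $d=b^+$. The element $u=\theta(g_b)$ is an idempotent $\mathcal R$-related to $b$, so $ud\mathrel{\mathcal R}b=ub$. By Lemma 4.1(1), $ud$ is not $\mathcal L$-related to $d$. So Lemma 4.3 gives a symmetry $(p,w)$, depending on $b$, with $ud=pg_bwd$. Since $u=u\theta(e_b)$ and $\theta(e_b)\in dR$,

$$\theta(g_b)=pg_bw\,\theta(e_b). \tag{4}$$

Induction on height now shows that $\theta(e_b)$ and $\theta(bb')=\theta(g_b)$ lie in $M_1$. Dually $\theta(b'b)\in M_1$. Hence $\theta(b')=\theta(b'b)\,b'\,\theta(bb')\in M_1$, and $\theta$ is an endomorphism of $M_1$.

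We construct a left inverse. The element $h_b=wg_bp$ is an idempotent $\mathcal R$-related to $b$. Let $k_b\mathrel{\mathcal L}b$ be the idempotent given by the dual argument. Define $\psi:M[B]\to M_1$ by fixing $M$ and setting $\psi(t_b)=k_bb'h_b$. This respects the defining relations, and $b\psi(t_b)=h_b$, $\psi(t_b)b=k_b$.

We show by induction on height that $\psi\theta$ fixes $e_b$ and $g_b$. For $e_b$ this follows from its definition and the induction hypothesis. Since $\psi(e_b)$ is an idempotent $\mathcal R$-related to $d$, we have $\psi(e_b)we_b=we_b$. Then (4) gives

$$\psi\theta(g_b)=p\,\bigl(wg_bp\,\psi(e_b)\bigr)\,we_b=(pwg_b)(pwe_b)=g_be_b=g_b .$$

So $\psi\theta$ fixes $bb'$, and dually it fixes $b'b$. An inverse of $b$ is determined by its two products with $b$. Hence $\psi\theta$ fixes every $b'$ and is the identity.

Thus every element of the monoid of endomorphisms of $M_1$ fixing $M$ has a left inverse in that monoid. The monoid is therefore a group. ∎

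*Proof of Theorem A(1).* Let $\theta$ be an endomorphism of $R$ fixing $M$. We construct endomorphisms $\alpha_n,\beta_n$ of $R$ such that $\alpha_n\theta$ and $\theta\beta_n$ fix $M_n$. Start with $\alpha_0=\beta_0=\mathrm{id}$.

By Lemma 4.4 applied to $M_n$, the map $\alpha_n\theta$ restricts to an automorphism of $M_{n+1}$. Extend the inverse of this automorphism, one step at a time, to an endomorphism $\gamma$ of $R$. Put $\alpha_{n+1}=\gamma\alpha_n$. In the same way obtain $\gamma'$ from $\theta\beta_n$, and put $\beta_{n+1}=\beta_n\gamma'$.

It follows that $\theta$ is injective on every $M_n$ and that its image contains every $M_n$. This proves (E2). Now take $M=A^1$ and apply Lemma 2.1. ∎

### The word problem

*Proof of Theorem A(3).* Call a computable monoid *effective* if each element has finitely many factors and the list of these factors is computable. The given monoid $A^1$ is effective. We show, uniformly, that if $M$ is tame and effective then $M^\sharp$ is effective. Products in $R$ of elements of $A$ and adjoined inverses can then be computed and compared in a suitable $M_n$.

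The monoid $M$ is stable, since $a=paq$ forces $p$ and $q$ to have idempotent powers. Green's relations, regularity, heights and covers are computable by searching among factors. Making all choices by least code, we can decide membership in $B$, compute reduced words, and compute $\pi$.

Let $x\in M[B]$ have $n$ letters. Let $F$ be the finite set of factors in $M$ of its syllables and subscripts. If $x=pcq$, then all syllables and subscripts of $c$ lie in $F$.

Along the final segment of $c$ that cancels in $cq$, we have $b_i<_{\mathcal R}s_i\le_{\mathcal L}b_{i+1}$, by (O) and (F4). By stability these subscripts strictly increase in the $\mathcal J$-order, so there are at most $|F|$ of them. Dually, at most $|F|$ letters of $cq$ cancel in $p(cq)$. Hence $c$ has at most $n+2|F|$ letters.

The same restrictions apply to the factors $p$ and $q$. So all factorizations $x=pcq$ can be found by a finite search. Finally, $M^\sharp$ is the fixed set of $\pi$, so it is effective. ∎

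## 5. The obstruction

For elements $m<_{\mathcal R}y$ of a monoid $N$, consider the following conditions.

* **(a)** If $pmq=m$, then $pm=m=mq$.
* **(b)** We have $1\notin NmN$. If $m=pcq$ with $pc\in mN$ and $cq\in Nm$, then $c\in NmN$.
* **(c)** If $um=m$, $\ m\le_{\mathcal R}x\le_{\mathcal R}y$ and $ux\mathrel{\mathcal L}x$, then $ux=x$.

Taking $c=1$ shows that (b) makes $m$ nonregular. All three conditions pass to unions of chains of monoids.

**Proposition 5.1.** Suppose that $M$ satisfies (a), (b), (c) and has a regular envelope. Then there is a least $\mathcal R$-class of $M$ strictly above $m$.

We need two lemmas. Neither assumes arboreality.

**Lemma 5.2.** Each of (a) and (c) passes from $N$ to $\bar N=N[B]$. Condition (b) passes to $\bar N$ if $B$ consists of nonregular elements outside $NmN$.

*Proof.* **(a)** Let $pmq=m$. By (F1), the reduced words of $pm$ and $mq$ have the forms $\xi\,(p_0m)$ and $(mq_0)\,\eta$. Here $p_0,q_0\in N$, the part $\xi$ is empty or ends in a letter, and $\eta$ is empty or begins with one.

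The word $\xi\,(p_0mq_0)\,\eta$ represents $m$, so $p_0mq_0$ is a factor of $m$ in $N$. By (a) in $N$, we get $p_0m\mathrel{\mathcal L}m\mathrel{\mathcal R}mq_0$. Hence $p_0m\mathrel{\mathcal R}p_0mq_0\mathrel{\mathcal L}mq_0$, so this word is already reduced. Therefore $\xi$ and $\eta$ are empty, and (a) in $N$ gives $pm=m=mq$.

**(c)** Let $s_0$ be the first syllable of $x$. Since $x\ge_{\mathcal R}m$, (F2) turns $ux\mathrel{\mathcal L}x$ into $us_0\mathrel{\mathcal L}s_0$. Also $us_0\ge_{\mathcal R}um=m$. By (F3) and (F1), $us_0=u_0s_0$ for some $u_0\in N$.

In $N$ we have $m\le_{\mathcal R}s_0\le_{\mathcal R}y$ and $u_0s_0\mathrel{\mathcal L}s_0$, and $u_0m=um=m$. Condition (c) in $N$ gives $us_0=s_0$. Hence $ux=x$.

**(b)** By (F1), $1\notin\bar Nm\bar N$. We first show that $m$ is nonregular in $\bar N$. Suppose a word $mxm$ reduces to $m$. It contains a letter, because $m$ is nonregular in $N$. The last cancellation has the form $(pb)t_b(bq)\to pbq=m$, with $pb\in mN$ and $bq\in Nm$. Then (b) gives $b\in NmN$, a contradiction.

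Now let $m=pcq$ with $pc\in m\bar N$ and $cq\in\bar Nm$. Expand $p,c,q$ as products of letters and elements of $N$, obtaining $m=x_1\cdots x_k$. Put $P_j=x_1\cdots x_j$ and $Q_j=x_{j+1}\cdots x_k$. Let $j$ be least with $P_j\in m\bar N$, and let $i$ be greatest with $Q_i\in\bar Nm$. Since $m$ is nonregular, $i<j$. The element $c_0=x_{i+1}\cdots x_j$ is a subproduct of $c$.

By (F1), $P_{j-1}$ and $P_j$ have different first syllables. Appending a letter $t_b$ causes no cancellation, because $1\notin bN$. So $x_j\in N$, and all letters of $P_{j-1}$ cancel in $P_{j-1}x_j$. Thus $P_j\in N$. Dually $Q_i\in N$.

Since $P_j=P_ic_0$ and $Q_i=c_0Q_j$, (F3) gives $c_0\in N$. By (F1), $P_j=p_0c_0\in mN$ and $Q_i=c_0q_0\in Nm$ for some $p_0,q_0\in N$. Then $m=p_0c_0Q_j=p_0c_0q_0$. Condition (b) in $N$ gives $c_0\in NmN$, so $c\in\bar Nm\bar N$. ∎

**Lemma 5.3.** Let $P$ satisfy (a), and let $N$ be a submonoid containing $m$. Assume:

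* **(H1)** every element of $N$ that is a proper factor of $m$ in $P$ is regular in $N$;
* **(H2)** no idempotent of $N$ is $\mathcal R$-related to $m$ in $P$.

Then there are a regular monoid $U\supseteq N$ and an element $m'\in U$ with the following properties.

1. Let $\varphi:P\to S$ be a homomorphism to a regular monoid, and let $h\mathrel{\mathcal R}\varphi(m)$ be an idempotent. Then $\varphi|_N$ extends to $U$ with $mm'\mapsto h$.
2. Every proper factor of $m$ in $U$ lies in $N$.
3. Every idempotent $g\mathrel{\mathcal R}m$ of $U$ lies outside $N$ and equals $mm'v$ for some $v\in N$ with $vm=m$. Moreover, if $c\in N$ and $g\in Uc$, then $v\in Pc$.

*Proof.* In $\bar P=P[\{m\}]$, put $t=t_m$ and $m'=tmt$. By Lemma 5.2, $\bar P$ satisfies (a). Let $N_1\subseteq\bar P$ be generated by $N$ and $m'$. Put $N_{k+1}=N_k[B_k]$, where $B_k$ is the set of nonregular elements of $N_k$, and let $U=\bigcup_kN_k$. This monoid is regular.

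(1) Send $t$ to an element $\tau$ with $\varphi(m)\tau=h$. Restrict the resulting homomorphism to $N_1$ and extend it to $U$. Since $mm'=mt$, it has the required property.

(2) Let $m=pcq$ in $N_1$. If $c=p_1mq_1$ in $\bar P$, then (a) gives $cq=p_1m$ and $pc=mq_1$. Hence $c(qm'p)c=c$. If instead $c\notin\bar Pm\bar P$, then $c\in N$, and $c$ is a proper factor of $m$ in $P$ by (F1). It is then regular by (H1). So all factors of $m$ in $N_1$ are regular in $N_1$.

By induction on $k$, every factorization of $m$ in $N_k$ takes place in $N_1$. Indeed, a letter $t_b$ occurring in a factorization in $N_{k+1}$ must cancel. This would make $b$ a nonregular factor of $m$ in $N_k$, which the induction hypothesis excludes. Since $N_1\setminus N\subseteq UmU$, statement (2) follows.

(3) Since $gm=m$, we have $g\in N_1$. By (F1), $g\in mN_1$. By (F1) and (H2), $g\notin N$. So $g=zm'v$ with $z\in N_1$ and $v\in N$. Applying (a) to $m=(zt)\,m\,(tvm)$ gives $ztm=m$. Hence $g=mtv=mm'v$.

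The word $m\,t\,(vm)$ reduces to $m$, so $vm=m$. By (H2), $v\notin mP$, so the word $mtv$ is reduced. If $g\in Uc$ with $c\in N$, then (F1) gives first $g\in N_1c$ and then $v\in Pc$. ∎

*Proof of Proposition 5.1.* Let $R$ be the envelope. We use the following observation three times.

> Suppose $U\supseteq M$ is regular and $\beta:U\to R$ fixes $M$. By (E1) there is $\alpha:R\to U$ fixing $M$, and $\beta\alpha$ is an automorphism by (E2). Hence $\alpha$ is injective, and it preserves and reflects Green's preorders. In particular, it sends proper factors of $m$ to proper factors of $m$.

**Step 1.** Starting from $M$, repeatedly adjoin letters for all nonregular elements, and apply the observation to the union. By Lemma 5.2, $R$ satisfies (a) and (c). For $x\in R$, repeatedly taking first syllables of $\alpha(x)$ gives an element $\kappa(x)\in M$. By (F1),

$$x\in cR\iff\kappa(x)\in cM\qquad(c\in M). \tag{5}$$

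Also $\kappa$ fixes $M$.

**Step 2.** Let $W\subseteq R$ be generated by $M$ and all proper factors of $m$ in $R$. We claim that $P=R$, $N=W$ satisfy (H1) and (H2). An inverse of a proper factor is a proper factor, which gives (H1).

For (H2), start from $M$ and repeatedly adjoin letters for the nonregular elements outside the ideal generated by $m$. By Lemma 5.2, the union $V$ satisfies (a) and (b). Every element outside $VmV$ is regular in $V$, and the inclusion $M\to R$ extends to $V$.

Apply Lemma 5.3 with $P=N=V$, and apply the observation to the resulting $U$. By Lemma 5.3(2), $\alpha(W)\subseteq V$. By Lemma 5.3(3), no idempotent of $V$ is $\mathcal R$-related to $m$ in $U$. This proves (H2) for $W$.

Put

$$\Sigma=\{w\in R: wm=m,\ w\notin mR\}.$$

Every $w\in\Sigma$ is a proper factor of $m$. Indeed, if $w=pmq$, then $m=pm(qm)$, so $pm=m$ by (a), and $w\in mR$. Together with (H2), this shows that $\Sigma=\{w\in W:wm=m\}$. So $\Sigma$ is a submonoid.

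**Step 3.** Now let $U$ be given by Lemma 5.3 for $P=R$, $N=W$. Choose $\alpha:R\to U$ fixing $M$, and choose an idempotent $g\mathrel{\mathcal R}m$ in $R$. Write $\alpha(g)=mm'v$ as in Lemma 5.3(3), so that $v\in\Sigma$. We claim that

$$wv\mathrel{\mathcal L}v\quad\text{in }R,\text{ for every }w\in\Sigma. \tag{6}$$

The element $gw$ is an idempotent $\mathcal R$-related to $m$. By Lemma 5.3(1), there is $\beta:U\to R$ fixing $W$ with $\beta(mm')=gw$. The automorphism $\theta=\beta\alpha$ satisfies $\theta(g)=gwv$.

Put $c=\theta^{-1}(wv)$. Then $g\in Rc$, and $c$ is a proper factor of $m$ because $wv$ is. By Lemma 5.3(2), $\alpha(c)\in W$. Hence $\alpha(c)=\beta\alpha(c)=wv$, and so $\alpha(g)\in Uwv$. Lemma 5.3(3) now gives $v\in Rwv$, proving (6).

**Step 4.** For each $c\in M$ with $c>_{\mathcal R}m$, choose an idempotent $\varepsilon_c\mathrel{\mathcal R}c$ in $R$. By (5), $\varepsilon_c\in\Sigma$. Put $x=\varepsilon_yv\in\Sigma$. Then $m<_{\mathcal R}x\le_{\mathcal R}y$.

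For $w\in\Sigma$, (6) gives $wx\mathrel{\mathcal L}v\mathrel{\mathcal L}x$, so $wx=x$ by (c). Taking $w=\varepsilon_c$ shows that $x\in cR$. By (5), in $M$ we have

$$m<_{\mathcal R}\kappa(x)\le_{\mathcal R}c\qquad\text{for every }c>_{\mathcal R}m .$$

This proves the proposition. ∎

*Proof of Theorem B.* The existence statements follow from Theorem A. Suppose that $A$ has an envelope. By Lemma 2.1, so does $M=A^1$.

(1) Write $A=A_i*C$, where $C$ is the free product of the other factors. Choose $y\in C$ and $s\in A_i$, and put $m=ys$. We check the three conditions by comparing alternating forms.

* If $pmq=m$, then $py=y$ and $sq=s$. This gives (a) and (c).
* Let $m=pcq$ with $pc\in mM$ and $cq\in Mm$. Then $q\in A_i^1$ and $pc=ya$ with $a\in sA_i^1$. Dually, $p\in C^1$ and $cq=y_1s$ with $y_1\in C^1y$. Hence $c=y_1a\in MmM$. This gives (b).

The map $a\mapsto ya$ induces an isomorphism from the poset of $\mathcal R$-classes of $A_i^1$ above $s$ onto the poset of $\mathcal R$-classes of $M$ between $m$ and $y$. By Proposition 5.1, every $s\in A_i$ therefore has a least $\mathcal R$-class of $A_i^1$ strictly above it.

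Pass repeatedly to this least class. By the ascending chain condition we reach $1$ after finitely many steps, and by minimality we have visited every class above $s$. So these classes form a finite chain. With the dual argument, $A_i$ is arboreal.

(2) Word length is an additive function on $M$ that vanishes only at $1$. Hence (a), (b), (c) hold for $y=1$ and every $m\in A$, and both chain conditions hold. As above, $A$ is arboreal.

The indecomposable elements generate $A$. Suppose $xu=x_1u_1$ with $x,x_1$ indecomposable and $u,u_1\in M$. Then $x$ and $x_1$ are $\mathcal R$-comparable, hence equal. Now $u$ and $u_1$ are $\mathcal L$-comparable and of equal length, hence equal. So factorization into indecomposables is unique, and $A$ is free. ∎

## 6. Two idempotents suffice

*Proof of Theorem C.* First embed $A$ in a regular monoid $Q$, with identity $\varepsilon$, generated as a monoid by elements $u,v,w$ with $u$ a unit of finite order.

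For finite $A$, take a finite full transformation monoid of degree $n\ge2$. It is generated by an $n$-cycle, a transposition and a map of rank $n-1$. For countable $A$, use Byleen's theorem that every countable semigroup embeds in a two-generated bisimple monoid [4], and take $u=\varepsilon$. A bisimple monoid is regular because its only $\mathcal D$-class contains an idempotent.

Adjoin a new identity $1$ to $Q$. Let $\pi_1,\dots,\pi_4$ be the columns of

$$(p_{jk})=\begin{pmatrix}1&\varepsilon&1&v\\ u&1&u&uv\\ vu&v&1&v\\ u&1&w&1\end{pmatrix}.$$

Define transformations of $(Q^1)^4$ by

$$e(x)=(x_1,x_2,vx_2,x_2),\qquad f(x)=(x_3,ux_3,x_3,x_4),\qquad [i,q,j](x)=\pi_i\,q\,x_j ,$$

where $q\in Q^1$. For fixed $i,j$, the map $[i,q,j]$ determines $q$, since $p_{ii}=1$. The maps $e$ and $f$ are idempotent, and

$$ef=[1,1,3],\qquad fe=[4,1,2],\qquad [i,q,j][k,r,l]=[i,qp_{jk}r,l].$$

The remaining products are as follows.

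| $k$ | $e[k,q,j]$ | $f[k,q,j]$ | $[i,q,k]e$ | $[i,q,k]f$ |
|---|---|---|---|---|
| 1 | $[1,q,j]$ | $[4,uq,j]$ | $[i,q,1]$ | $[i,q,3]$ |
| 2 | $[2,q,j]$ | $[4,q,j]$ | $[i,q,2]$ | $[i,qu,3]$ |
| 3 | $[1,q,j]$ | $[3,q,j]$ | $[i,qv,2]$ | $[i,q,3]$ |
| 4 | $[1,vq,j]$ | $[4,q,j]$ | $[i,q,2]$ | $[i,q,4]$ |

Let $S$ consist of $e$, $f$, all $[i,q,j]$ with $q\in Q$, and all $[i,1,j]$ with $i\equiv j\pmod 2$. Since $p_{jk}=1$ only when $j\equiv k\pmod 2$, the formulas show that $S$ is a semigroup. It is regular, because $[j,q',i]$ is an inverse of $[i,q,j]$ whenever $q'$ is an inverse of $q$. The map $q\mapsto[1,q,1]$ embeds $Q$ in $S$, and $S$ is finite if $Q$ is.

Let $T$ be a regular subsemigroup of $S$ containing $e$ and $f$. Choose $z\in T$ with $(ef)z(ef)=ef$. Replacing $z$ by $fze$, we may assume that $z=[k,r,l]$ with $k\in\{3,4\}$ and $l\in\{1,2\}$. Then $p_{3k}\,r\,p_{l1}=1$. Since $1$ is a new identity, all three factors equal $1$. Hence $[3,1,1]\in T$.

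The same argument for $fe$ gives $p_{2k}\,r\,p_{l4}=1$ with $k\in\{1,2\}$ and $l\in\{3,4\}$. Hence $[2,1,4]\in T$. Multiplying these two elements by $ef$ and $fe$ respectively, we find that $T$ contains $[i,1,j]$ whenever $i\equiv j\pmod2$.

Put $Q_{ij}=\{q\in Q^1:[i,q,j]\in T\}$. Then $Q_{ij}Q_{jk}\subseteq Q_{ik}$, so $Q_{ij}$ depends only on the parities of $i$ and $j$. Also $p_{ij}\in Q_{ij}$, because $[i,1,i][j,1,j]=[i,p_{ij},j]$. Thus $\varepsilon,v\in Q_{12}$ and $u,w\in Q_{21}$.

It follows that the semigroup $Q_{11}$ contains $u$, $w$ and $vu$. Since $u$ is a unit of finite order, it also contains $\varepsilon$ and $v$. So $Q\subseteq Q_{11}$. Finally,

$$Q_{12}\supseteq Q\varepsilon=Q,\qquad Q_{21}\supseteq uQ=Q,\qquad Q_{22}\supseteq Q_{21}Q_{12}\supseteq Q .$$

Therefore $T=S$, and $S$ is weakly generated by $e$ and $f$. ∎
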